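\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The total variation flow perturbed by rough, non-commuting gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
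\maketitle

\noindent\textbf{Abstract.} We prove that the total variation flow with incompressible Stratonovich gradient noise is well posed in $L^2$ on every bounded Lipschitz domain. Earlier results required the noise to be generated by Killing fields. Here there is no symmetry or commutation condition. The fields are tangent to the boundary, may be infinitely many, and need only be H\"older continuous of some order larger than $1/2$, with a bounded It\^o--Stratonovich drift. The solution satisfies the It\^o equation in the sense of distributions, a pathwise energy identity and pathwise contraction estimates. For finitely many $W^{2,\infty}$ fields it is also the only solution of the associated stochastic variational inequality. Finally, we give a sharp deterministic bound on the extinction time in every dimension $d\ge2$.

\section{Introduction of the model}

This paper deals with the problem
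\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)\in\dv[\sgn(\nabla X(t))]dt+\frac12\dv[\bb^{\mathcal T}\bb\nabla X(t)]dt+\sum_{i=1}^N b_i\cdot\nabla X(t)\,d\beta_i(t)\ \text{ in }(0,T)\times\OO,\\[1mm]
X(t)=0\ \text{ on }(0,T)\times\partial\OO,\\[1mm]
X(0)=x\in L^2(\OO).
\end{array}\right.
\end{equation}
The set $\OO\subset\R^d$, $d\ge2$, is a bounded domain with Lipschitz boundary, and $\sgn$ is the subdifferential of the Euclidean norm. The number $N$ is finite or infinite, and $\bb$ is the matrix whose rows are the vector fields $b_i:\overline\OO\to\R^d$. The $\beta_i$ are independent $(\mathcal F_t)$-Brownian motions on a given stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\PP)$ satisfying the usual conditions.

For divergence-free fields, the last two terms in \eqref{eq} are the It\^o form of $\sum_ib_i\cdot\nabla X\circ d\beta_i$. Thus $X$ undergoes a singular diffusion while being carried by an incompressible velocity which is white in time. Motivations from material science, image processing and turbulence are given in \cite{MR,CT}. A turbulent velocity has many modes, which stretch the fluid and do not commute. In Kraichnan's model it is, moreover, only H\"older continuous in space.

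The stochastic total variation flow was solved by means of stochastic variational inequalities in \cite{BDR} for additive noise and in \cite{BR} for the noise $X\,dW$. For gradient noise, the closest result to ours is due to Munteanu and R\"ockner \cite[Theorem 2.1]{MR}. They obtain a unique variational solution of \eqref{eq} when $\OO$ is smooth and convex, $N<\infty$, and the $b_i$ are tangent, divergence-free $C^2$ fields whose flows commute with each other and with the Laplacian. Commutation with the Laplacian makes each $b_i$ a Killing field, that is, $Db_i+Db_i^{\mathcal T}=0$. In the plane, therefore, a nonzero noise is admitted only if $\OO$ is a disc and the noise rotates it rigidly. Ciotir and T\"olle \cite{CT} treat the Neumann problem, also for commuting Killing fields. T\"olle \cite{T} works on the torus and drops the mutual commutation, but for the Euclidean total variation his condition (R) is again the Killing equation. Both papers also cover other nonlinearities, which we do not consider. For continuous monotone nonlinearities, gradient noise was studied through the Brezis--Ekeland principle in \cite{BBHT,BBT}; in \cite{BBT} the solution is defined by an optimal control problem.

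We show that the theorem of \cite{MR} holds without either commutation hypothesis, without convexity, and for Lipschitz boundaries (Theorem \ref{main} (iii)). This is part of a stronger statement. For fields which are H\"older continuous of order $\alpha>1/2$ and have $\dv(\bb^{\mathcal T}\bb)$ bounded, there is exactly one process which solves \eqref{eq} as an It\^o equation in distributions and obeys the energy inequality (Theorem \ref{main} (i)). The solutions in \cite{MR,CT,T} are characterised by variational inequalities only. Our solution satisfies an exact pathwise energy identity. By contrast, the incompressible Kraichnan model on $\R^d$ with $\alpha<1$ has no flow of maps \cite{LJR}, and every nonzero solution of its linear transport equation loses mean energy \cite{DGP}. We do not know whether the exponent $1/2$ is optimal for \eqref{eq}.

The Killing condition is used in \cite{MR,CT,T} to obtain $H^1$ and $H^2$ estimates for an approximating equation. We use no such estimates. Instead we prove that a $BV$-valued solution of the \emph{linear} equation, forced by $\dv f$ with $|f|\le1$, cannot lose energy at a rate exceeding its total variation (Proposition \ref{key}). Uniqueness follows by applying this to the mean of two solutions.

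Several ingredients come from elsewhere. Encoding the nonlinearity in an energy inequality is the idea of Brezis and Ekeland \cite{BE}, used for stochastic equations in \cite{BBHT,BBT,BR2}. Solutions with a bounded flux are classical for the deterministic flow \cite{ACM}, and are compared with variational solutions in \cite{KS}. Our regularisation is that of DiPerna and Lions \cite{DL}, with the double commutator used for Sobolev coefficients by Punshon-Smith and Smith \cite{PSS}. The exponent $1/2$ agrees with the threshold $1-\alpha$ for energy conservation in \cite{DGP}, since $BV\cap L^\infty\subset B^{1/2}_{2,\infty}$. Energy conservation in $BV$ on Lipschitz domains is proved for the Euler equations in \cite{DI}. The new steps are the commutator and boundary estimates for H\"older fields and unbounded $BV$ functions (Lemmas \ref{cut} and \ref{comm}), and the recovery of the It\^o equation from the variational inequality. The last three subsections concern comparison of solutions, extinction, and the Neumann and periodic problems.

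\section{Preliminaries}

We write $|\cdot|_p$ for the $L^p$ norm. The bracket $\la\cdot,\cdot\ra$ is the scalar product of $L^2(\OO)$ or the duality between $H^{-1}(\OO)$ and $H_0^1(\OO)$. Fix a smooth radial function $\rho$ of integral one, positive in the open unit ball and zero elsewhere. Put $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$ and $u^\ep=\rho_\ep*u$, where functions on $\OO$ are extended by zero. Let $\OO_\delta=\{\xi\in\OO:\dist(\xi,\partial\OO)\le\delta\}$.

Set $|\bb|^2=\sum_i|b_i|^2$ and $a=\bb^{\mathcal T}\bb=\sum_ib_i\otimes b_i$. Our hypotheses are the following.
\begin{itemize}
\item[\textbf{(H1)}] $|\bb|$ is bounded, and $|\bb(\xi)-\bb(y)|^2\le|\xi-y|\,\mu(|\xi-y|)$ on $\overline\OO\times\overline\OO$ for a nondecreasing function $\mu$ with $\mu(0+)=0$.
\item[\textbf{(H2)}] Each $b_i$ is divergence-free and tangent to the boundary: $\int_\OO b_i\cdot\nabla\varphi\,d\xi=0$ for all $\varphi\in C^\infty(\R^d)$, hence for all $\varphi\in W^{1,1}(\OO)$.
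\item[\textbf{(H3)}] The distribution $c:=\dv a$ on $\OO$ belongs to $L^\infty(\OO;\R^d)$.
\end{itemize}
Formally, $\frac12c=\frac12\sum_i(b_i\cdot\nabla)b_i$ is the It\^o--Stratonovich drift of the characteristics.

\begin{example}
(a) If $\bb:\overline\OO\to\ell^2$ is Lipschitz, then (H1) and (H3) hold, and only (H2) is needed.

(b) Let $d=2$, $N<\infty$ and $b_i(\xi)=g_i(|\xi-\xi_i|)(\xi-\xi_i)^\perp$, where $g_i\in C^\alpha$, $\alpha>1/2$, and each $b_i$ is supported in $\OO$. The supports may overlap. The hypotheses hold, with $c=-\sum_ig_i(|\xi-\xi_i|)^2(\xi-\xi_i)$.

(c) Let $d=2$, $1/2<\alpha<1$, and let $\vartheta\in C^2(\R^2)$ vanish on $\partial\OO$. The fields
$$|k|^{-2-\alpha}\nabla^\perp(\vartheta(\xi)\cos k\cdot\xi),\qquad|k|^{-2-\alpha}\nabla^\perp(\vartheta(\xi)\sin k\cdot\xi),\qquad k\in\mathbb Z^2\setminus\{0\},$$
form a Kraichnan noise confined to $\OO$. They satisfy (H2), and
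$$|\bb(\xi)-\bb(y)|^2\le C\sum_k|k|^{-2-2\alpha}\min\{1,|k|^2|\xi-y|^2\}\le C|\xi-y|^{2\alpha}.$$
The matrix $a$ is a linear combination of $\vartheta^2I$ and $\nabla^\perp\vartheta\otimes\nabla^\perp\vartheta$, so (H3) holds too.
\end{example}

Define $B_iv=b_i\cdot\nabla v$ and $Av=\dv(a\nabla v)$. These operators have the following properties.
\begin{itemize}
\item[(B1)] For $v,w\in H^1_0(\OO)$ we have $\la B_iv,w\ra=-\la v,B_iw\ra$ and $\la Av,w\ra=-\sum_i\la B_iv,B_iw\ra$.
\item[(B2)] For $\varphi\in C^\infty(\R^d)$ we have $A\varphi=a:D^2\varphi+c\cdot\nabla\varphi\in L^\infty(\OO)$.
\item[(B3)] Let $v$ be an adapted process with paths in $C([0,T];L^2)\cap L^2(0,T;H_0^1)$. Suppose $dv=F\,dt+\sum_i\sigma_id\beta_i$, where $F,\sigma_i$ are progressively measurable and $\|F\|_{H^{-1}}^2+\sum_i|\sigma_i|_2^2\in L^1(0,T)$ a.s. Let $\Theta\in C^2(\R)$, with $\Theta(0)=\Theta'(0)=0$ and $\Theta''$ bounded. It\^o's formula \cite{Kr,Pa} reads
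$$d\int_\OO\Theta(v)d\xi=\Big[\la F,\Theta'(v)\ra+\frac12\sum_i\la\Theta''(v)\sigma_i,\sigma_i\ra\Big]dt+\sum_i\la\Theta'(v),\sigma_i\ra d\beta_i.$$
If $F=\frac12Av+F_0$ and $\sigma_i=B_iv$, then (B1) and (H2) reduce this to
\begin{equation}\label{ito}
d\int_\OO\Theta(v)d\xi=\la F_0,\Theta'(v)\ra dt.
\end{equation}
\end{itemize}

For $u\in BV(\OO)$, let $Du=\nabla u\,d\xi+D^su$ be the Lebesgue decomposition of its derivative in $\OO$, and let $\gamma_0u$ be its trace. Put
$$\phi(u)=|Du|(\OO)+\int_{\partial\OO}|\gamma_0u|\,d\mathcal H^{d-1},$$
and $\phi=+\infty$ outside $BV(\OO)$. We use three standard facts \cite[Chapter 3]{AFP}.
\begin{itemize}
\item[(V1)] $\phi(u)$ is the total variation in $\R^d$ of the zero extension of $u$. Hence $\phi$ is convex, subadditive and lower semicontinuous in $L^1$, and $|u(\cdot+y)-u|_1\le|y|\phi(u)$. In particular,
\begin{equation}\label{osc}
\ep^{-d}\iint_{|\xi-y|\le\ep}|u(y)-u^\ep(\xi)|\,dy\,d\xi\le C\min\{\ep\phi(u),|u|_1\}.
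\end{equation}
\item[(V2)] For small $\delta$, integration along segments in Lipschitz charts gives
$$\frac1\delta\int_{\OO_\delta}|u|\,d\xi\le C\int_{\partial\OO}|\gamma_0u|\,d\mathcal H^{d-1}+C|Du|(\OO_{C\delta}).$$
The last term tends to zero with $\delta$.
\item[(V3)] For $|Du|$-a.e.\ $y\in\OO$ there are numbers $u^\pm$, possibly equal, and a unit vector $\nu$ such that $u(y+\ep\zeta)\to u^-+(u^+-u^-)1_{\{\zeta\cdot\nu>0\}}$ in $L^1_{loc}(d\zeta)$. If $\Theta\in C^1(\R)$ is Lipschitz, Vol'pert's chain rule gives
$$D\Theta(u)=\Big(\int_0^1\Theta'(u^-+\tau(u^+-u^-))\,d\tau\Big)Du.$$
\end{itemize}

We first recall the notion of solution used in \cite[Definition 2.1]{MR}. A \emph{test pair} $(Z,G)$ consists of an adapted process $Z$ with paths in $C([0,T];L^2)\cap L^2(0,T;H_0^1)$ and a progressively measurable process $G$ with paths in $L^2(0,T;L^2)$, such that
$$dZ+G\,dt=\tfrac12AZ\,dt+\sum_iB_iZ\,d\beta_i\quad\text{in }H^{-1}(\OO).$$

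\begin{definition}
A \emph{variational solution} of \eqref{eq} is an adapted process $X$ with continuous paths in $L^2(\OO)$ such that $X(0)=x$, $\phi(X)\in L^1(0,T)$ a.s., and, for every test pair, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{svi}
\frac12|X(t)-Z(t)|_2^2+\int_0^t\phi(X)ds\le\frac12|x-Z(0)|_2^2+\int_0^t\big[\phi(Z)+\la G,X-Z\ra\big]ds.
\end{equation}
\end{definition}

Test pairs may be scarce when the fields are rough, so we also need a formulation based on the equation itself. Let $f$ and $G$ be progressively measurable, with paths in $L^2((0,T)\times\OO)$ and values in $\R^d$ and $\R$, respectively. We say that $u$ \emph{solves} $L(f,G)$ if it is adapted, has weakly continuous (hence bounded) paths in $L^2(\OO)$, and for every $\varphi\in C_c^\infty(\OO)$, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{lin}
\la u(t),\varphi\ra=\la u(0),\varphi\ra+\int_0^t\Big[\frac12\la u,A\varphi\ra-\la f,\nabla\varphi\ra-\la G,\varphi\ra\Big]ds-\sum_i\int_0^t\la u,B_i\varphi\ra d\beta_i.
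\end{equation}

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{eq} is a process $X$ with $X(0)=x$ which solves $L(z,0)$ for some $z$ with $|z|\le1$, called a flux, and satisfies a.s.
\begin{equation}\label{ei}
\frac12|X(t)|_2^2+\int_0^t\phi(X(s))ds\le\frac12|x|_2^2,\qquad t\in[0,T].
\end{equation}
\end{definition}

The word ``weak'' is meant in the analytic sense; the stochastic basis is fixed. Our main result is the following.

\begin{theorem}\label{main}
Let $\OO$ be a bounded Lipschitz domain, let $\bb$ satisfy {\rm(H1)--(H3)}, and let $T>0$ and $x\in L^2(\OO)$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a unique weak solution $X$. Its paths are continuous in $L^2(\OO)$, every flux satisfies $z\in\sgn(\nabla X)$ a.e., and a.s.
\begin{equation}\label{ee}
\frac12|X(t)|_2^2+\int_0^t\phi(X(s))ds=\frac12|x|_2^2,\qquad t\in[0,T].
\end{equation}
If $X^*$ is the weak solution starting from $x^*\in L^2(\OO)$, then
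\begin{equation}\label{contr}
\sup_{t\in[0,T]}|X(t)-X^*(t)|_2\le|x-x^*|_2\quad\PP\text{-a.s.}
\end{equation}
\item[(ii)] $X$ is a variational solution. It is the limit in $L^2(\Omega\times(0,T)\times\OO)$ of the solutions of the regularised equations \eqref{app}.
\item[(iii)] If $N<\infty$ and $b_i\in W^{2,\infty}(\OO;\R^d)$ for all $i$, then $X$ is the only variational solution.
\end{itemize}
\end{theorem}

In (iii), hypotheses (H1) and (H3) are automatic. So the conclusions of \cite[Theorem 2.1]{MR} hold for every finite family of tangent, divergence-free fields in $C^2(\overline\OO;\R^d)$.

\section{The energy balance of the forced linear equation}

Hypotheses (H1)--(H3) are in force from now on. The proof of Theorem \ref{main} rests on the next inequality.

\begin{proposition}\label{key}
Let $u$ solve $L(f,G)$ with $|f|\le1$, and assume $\phi(u)\in L^1(0,T)$ a.s. Then, a.s.\ for all $t\in[0,T]$,
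\begin{equation}\label{low}
\frac12|u(t)|_2^2+\int_0^t\big[\phi(u)+\la G,u\ra\big]ds\ge\frac12|u(0)|_2^2+\int_0^t\!\!\int_\OO\big(|\nabla u|-f\cdot\nabla u\big)d\xi\,ds.
\end{equation}
\end{proposition}

The last integrand is non-negative. It is jointly measurable, since $\nabla u=\lim_{\ep\to0}\nabla u^\ep$ a.e. The proof needs two deterministic lemmas, one at the boundary and one in the interior. For $\xi,y\in\OO$, set
\begin{align*}
k_{i,\ep}(\xi,y)&=(b_i(y)-b_i(\xi))\cdot\nabla\rho_\ep(\xi-y),\\
K^0_\ep(\xi,y)&=\sum_i(b_i(\xi)-b_i(y))\otimes(b_i(\xi)-b_i(y)):D^2\rho_\ep(\xi-y),\\
K_\ep(\xi,y)&=K^0_\ep(\xi,y)+(c(\xi)-c(y))\cdot\nabla\rho_\ep(\xi-y).
\end{align*}
These kernels vanish for $|\xi-y|\ge\ep$. For $\ep\le1$, (H1) and (H3) give
\begin{equation}\label{ker}
\Big(\sum_ik_{i,\ep}^2\Big)^{1/2}\le C\mu(\ep)^{1/2}\ep^{-d-1/2},\qquad|K_\ep^0|\le C\mu(\ep)\ep^{-d-1},\qquad|K_\ep|\le C\ep^{-d-1}.
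\end{equation}

\begin{lemma}\label{cut}
Let $\chi_\ep=\rho_\ep*1_\OO$. For a.e.\ $\xi\in\OO$,
\begin{equation}\label{mean}
B_i\chi_\ep(\xi)=-\int_\OO k_{i,\ep}(\xi,y)dy,\qquad A\chi_\ep(\xi)=\int_\OO K_\ep(\xi,y)dy.
\end{equation}
In particular, both integrals vanish on $\OO\setminus\OO_\ep$. Moreover, for small $\delta>0$ there are $\eta_\delta\in C_c^\infty(\OO;[0,1])$, equal to $1$ on $\OO\setminus\OO_\delta$, such that, as $\delta\to0$,
\begin{itemize}
\item[(a)] $\sum_i|B_i\eta_\delta|_2^2\to0$;
\item[(b)] $|\nabla\eta_\delta|+|A\eta_\delta|\le C\delta^{-1}1_{\OO_\delta}$;
\item[(c)] $\int_\OO wA\eta_\delta\,d\xi\to0$ and $\int_\OO w|\nabla\eta_\delta|\,d\xi\to\int_{\partial\OO}\gamma_0w\,d\mathcal H^{d-1}$ for every $w\in BV(\OO)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first identity in \eqref{mean} follows from (H2). By the uniform exterior cone property, there is $\kappa\in(0,\frac12)$ such that $\chi_\delta\le1-2\kappa$ outside $\OO$ for all small $\delta$. Choose a smooth nondecreasing function $q$ with $q=0$ on $[0,1-\kappa]$ and $q(1)=1$, and set $\eta_\delta=q(\chi_\delta)$. By \eqref{ker},
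$$\sum_i|B_i\chi_\delta|^2\le C\mu(\delta)\delta^{-1}1_{\OO_\delta}\quad\text{in }\OO.$$
Since $|\OO_\delta|\le C\delta$, this proves (a).

Let $\Psi\in C^\infty(\R^d;\R^d)$, and test the relation $c=\dv a$ with $\eta_\delta\Psi$. The term $\sum_i\la b_i\cdot\Psi,B_i\eta_\delta\ra$ tends to zero by (a). Hence
\begin{equation}\label{ibp}
\int_\OO a:D\Psi\,dy=-\int_\OO c\cdot\Psi\,dy.
\end{equation}
Now expand $\int_\OO K_\ep(\xi,y)dy$. The terms containing both $b_i(\xi)$ and $b_i(y)$ vanish by (H2). Those containing $a(y)$ and $c(y)$ cancel, by \eqref{ibp} with $\Psi(y)=\nabla\rho_\ep(\xi-y)$. What remains is $a:D^2\chi_\ep+c\cdot\nabla\chi_\ep$, which proves \eqref{mean}. Then (b) follows from \eqref{ker} and
$$A\eta_\delta=q'(\chi_\delta)A\chi_\delta+q''(\chi_\delta)\sum_i|B_i\chi_\delta|^2.$$

By (b), (V2) and the density of smooth functions in $L^1(\partial\OO)$, it suffices to prove (c) for $w\in C^\infty(\R^d)$. For such $w$ we have $\la w,A\eta_\delta\ra=-\sum_i\la B_iw,B_i\eta_\delta\ra\to0$. Next, let $P=\mathcal H^{d-1}(\partial\OO)$ and $m=\max_{[0,1]}q'\ge1$. Then
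$$m|\nabla\chi_\delta|=|\nabla\eta_\delta|+|\nabla(m\chi_\delta-\eta_\delta)|\quad\text{in }\R^d.$$
The left side has integral at most $mP$. By lower semicontinuity, the integrals of the two terms on the right have lower limits at least $P$ and $(m-1)P$. Thus $|\nabla\eta_\delta|_1\to P$, while $\eta_\delta\to1_\OO$ in $L^1(\R^d)$. This strict convergence implies that the measures $|\nabla\eta_\delta|d\xi$ converge weakly to $|D1_\OO|=\mathcal H^{d-1}|_{\partial\OO}$ \cite[Proposition 3.15]{AFP}.
\end{proof}

Let $\mathcal C$ be the class of $\Theta\in C^2(\R)$ such that $\Theta(0)=\Theta'(0)=0$, $0\le\Theta''\le1$, and $\Theta''$ has compact support. For such $\Theta$, the derivative $\Theta'$ is bounded and $|\Theta'(r)|\le|r|$.

\begin{lemma}\label{comm}
Fix $\Theta\in\mathcal C$ and $\eta\in C_c^\infty(\OO;[0,1])$. For $u\in BV(\OO)$ and $4\ep<\min\{1,\dist(\supp\eta,\partial\OO)\}$, put
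$$r_{i,\ep}(\xi)=\int_\OO k_{i,\ep}(\xi,y)u(y)dy,\qquad S_\ep(\xi)=\int_\OO K_\ep(\xi,y)u(y)dy,\qquad I_\ep=\int_\OO\eta\,\Theta'(u^\ep)S_\ep\,d\xi.$$
Then, with $C$ independent of $u$ and $\ep$,
\begin{equation}\label{c1}
\Big(\int_{\supp\eta}\Big(\sum_ir_{i,\ep}^2\Big)^{1/2}d\xi\Big)^2\le C\mu(\ep)|u|_1\phi(u),\qquad|I_\ep|\le C\phi(u).
\end{equation}
Moreover, $I_\ep\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
For $\xi\in\supp\eta$, Lemma \ref{cut} allows us to replace $u(y)$ by $u(y)-u^\ep(\xi)$ in $r_{i,\ep}$ and $S_\ep$. Then \eqref{c1} follows from \eqref{ker}, \eqref{osc} and $\min\{\ep\phi(u),|u|_1\}^2\le\ep\phi(u)|u|_1$.

After this replacement, $K^0_\ep$ contributes at most $C\mu(\ep)\phi(u)$ to $|I_\ep|$. Write $g=\eta\Theta'(u^\ep)$. This function depends on $\ep$ but is bounded uniformly in $\ep$. Since $\nabla\rho_\ep$ is odd, the rest of $I_\ep$ equals $\int c\cdot F_\ep\,dy$, where
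$$F_\ep(y)=g(y)\nabla u^\ep(y)+\int\nabla\rho_\ep(y-\xi)\,g(\xi)\,(u(y)-u^\ep(\xi))\,d\xi.$$
We show that $F_\ep$ is close to a gradient, and that $c$ is almost divergence-free at scale $\ep$.

\emph{Step 1: $|DF_\ep|(\R^d)\le C\phi(u)/\ep$.} The integral term in $F_\ep$ has derivative
$$\nabla g^\ep\otimes Du+\int D^2\rho_\ep(\cdot-\xi)\,g(\xi)\,(u(\cdot)-u^\ep(\xi))\,d\xi.$$
This obeys the bound by $|\nabla g^\ep|\le C/\ep$ and \eqref{osc}. For $g\nabla u^\ep$, use $|\nabla u^\ep|_1\le\phi(u)$, $|D^2u^\ep|_1\le C\phi(u)/\ep$, the sign $\eta\Theta''\ge0$, and
$$\int\eta\,\Theta''(u^\ep)|\nabla u^\ep|^2d\xi=-\int\Theta'(u^\ep)\dv(\eta\nabla u^\ep)\,d\xi\le C\phi(u)/\ep.$$

\emph{Step 2: an approximate potential.} Define
$$P_\ep(y)=\eta(y)\big[\Theta(u^\ep(y))-\Theta(u(y))\big]+\int\rho_\ep(y-\xi)\,g(\xi)\,(u(y)-u^\ep(\xi))\,d\xi.$$
This $BV$ function is supported within distance $\ep$ of $\supp\eta$. By (V1), $|P_\ep|_1\le C\ep\phi(u)$. Differentiating gives
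\begin{equation}\label{pot}
DP_\ep-F_\ep=\big[\Theta(u^\ep)-\Theta(u)\big]\nabla\eta+g^\ep Du-\eta\,D\Theta(u).
\end{equation}
Let $y$ be a point as in (V3), and put $p(t)=\int_{\{\zeta\cdot\nu<t\}}\rho\,d\zeta$. Then $u^\ep(y+\ep\zeta)\to u^-+(u^+-u^-)p(\zeta\cdot\nu)$ uniformly for $|\zeta|\le1$. Under the probability measure $\rho\,d\zeta$, the variable $p(\zeta\cdot\nu)$ is uniform on $[0,1]$. Therefore
$$g^\ep(y)=\int\rho(\zeta)g(y+\ep\zeta)\,d\zeta\longrightarrow\eta(y)\int_0^1\Theta'(u^-+\tau(u^+-u^-))\,d\tau.$$
By the chain rule in (V3) and dominated convergence with respect to $|Du|$, the total variation $e_\ep$ of the measure \eqref{pot} tends to zero.

\emph{Step 3: conclusion.} Fix $\theta\in(0,1)$. On $\supp P_\ep$ we have $\int K_{\theta\ep}(\cdot,y)dy=0$, that is, $\dv c^{\theta\ep}=\int K^0_{\theta\ep}(\cdot,y)dy$. Hence $|\dv c^{\theta\ep}|\le C\mu(\ep)/(\theta\ep)$ there. Write
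$$\int c\cdot F_\ep=\int c\cdot(F_\ep-\rho_{\theta\ep}*F_\ep)+\int c^{\theta\ep}\cdot(F_\ep-DP_\ep)-\int P_\ep\dv c^{\theta\ep}.$$
By Steps 1 and 2, the absolute value is at most $C\theta\phi(u)+|c|_\infty e_\ep+C\theta^{-1}\mu(\ep)\phi(u)$. Let $\ep\to0$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $\Theta,\eta,\ep$ as in Lemma \ref{comm}, and use its notation for $u(s)$. For $\xi$ near $\supp\eta$, equation \eqref{lin} with $\varphi=\rho_\ep(\xi-\cdot)$ gives
$$du^\ep=\big(\dv f^\ep-G^\ep+\tfrac12m\big)dt+\sum_i\sigma_i\,d\beta_i,$$
where
\begin{align*}
\sigma_i(\xi)&=\int u(y)\,b_i(y)\cdot\nabla\rho_\ep(\xi-y)\,dy,\\
m(\xi)&=\int u(y)\big[a(y):D^2\rho_\ep(\xi-y)-c(y)\cdot\nabla\rho_\ep(\xi-y)\big]dy.
\end{align*}
From the definitions of the kernels,
$$\sigma_i=B_iu^\ep+r_{i,\ep},\qquad m=S_\ep+2\sum_iB_i\sigma_i-Au^\ep.$$
With $g=\eta\Theta'(u^\ep)$, integration by parts yields $\la g,m\ra=I_\ep-\sum_i\la B_ig,B_iu^\ep+2r_{i,\ep}\ra$. Since $B_ig=\Theta'(u^\ep)B_i\eta+\eta\Theta''(u^\ep)B_iu^\ep$, we obtain
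\begin{equation}\label{sq}
\begin{aligned}
\la g,m\ra+\sum_i\int\eta\Theta''(u^\ep)\sigma_i^2\,d\xi={}&\la\Theta(u^\ep),A\eta\ra+I_\ep-2\sum_i\la\Theta'(u^\ep)B_i\eta,r_{i,\ep}\ra\\
&+\sum_i\int\eta\Theta''(u^\ep)r_{i,\ep}^2\,d\xi.
\end{aligned}
\end{equation}
The last term is non-negative. We seek a lower bound, so we may discard it. This is why $u$ need not be bounded.

Apply the scalar It\^o formula to $\Theta(u^\ep(t,\xi))$, multiply by $\eta$ and integrate in $\xi$. The stochastic Fubini theorem applies after localising $\int_0^t|u|_2^2ds$. The drift of $\int\eta\Theta(u^\ep)d\xi$ is $-\la f^\ep,\nabla g\ra-\la G^\ep,g\ra$ plus one half of \eqref{sq}. Its $i$-th stochastic integrand is $\la g,r_{i,\ep}\ra-\la\Theta(u^\ep),B_i\eta\ra$.

Let $\ep\to0$. Recall that a.s.\ $|u|_2$ is bounded and $\phi(u)$ is integrable on $[0,T]$. By Lemma \ref{comm} and dominated convergence, the second and third terms on the right of \eqref{sq} tend to zero in $L^1(0,T)$ a.s. By \eqref{c1}, the stochastic integrands converge a.s.\ in $L^2(0,T;\ell^2)$ to $(-\la\Theta(u),B_i\eta\ra)_i$. So the stochastic integrals converge uniformly in $t$ in probability, and a.s.\ along a subsequence. On $\supp\eta$ we have $\nabla u^\ep=\rho_\ep*\nabla u+\rho_\ep*D^su$. Also $\Theta''(u^\ep)f^\ep\to\Theta''(u)f$ a.e., with modulus at most one. Thus, for a.e.\ $s$,
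$$\limsup_{\ep\to0}\int\eta\Theta''(u^\ep)f^\ep\cdot\nabla u^\ep\,d\xi\le\int\eta\Theta''(u)f\cdot\nabla u\,d\xi+|D^su|(\OO),$$
and the integrals on the left are bounded by $\phi(u)$. Fatou's lemma now gives, a.s.\ for all $t$,
\begin{equation}\label{loc}
\begin{aligned}
\int\eta\big[\Theta(u(t))-\Theta(u(0))\big]d\xi\ge{}&-\int_0^t\Big[\int\eta\Theta''(u)f\cdot\nabla u\,d\xi+|D^su|(\OO)+\la G,\eta\Theta'(u)\ra\Big]ds\\
&-\int_0^t\la\Theta'(u)f,\nabla\eta\ra ds+\frac12\int_0^t\la\Theta(u),A\eta\ra ds\\
&-\sum_i\int_0^t\la\Theta(u),B_i\eta\ra d\beta_i.
\end{aligned}
\end{equation}

Next take $\eta=\eta_\delta$ and let $\delta\to0$. By Lemma \ref{cut} (a), the stochastic integral tends to zero uniformly in $t$, a.s.\ along a subsequence. The two integrands in the second line are bounded by $C\phi(u)$, by (b) and (V2). By (c), $\la\Theta(u),A\eta_\delta\ra\to0$ and
$$|\la\Theta'(u)f,\nabla\eta_\delta\ra|\le\int_\OO|u|\,|\nabla\eta_\delta|\,d\xi\longrightarrow\int_{\partial\OO}|\gamma_0u|\,d\mathcal H^{d-1}.$$
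Consequently,
$$\int_\OO\big[\Theta(u(t))-\Theta(u(0))\big]d\xi\ge-\int_0^t\Big[\phi(u)+\int_\OO\big(\Theta''(u)f\cdot\nabla u-|\nabla u|\big)d\xi+\la G,\Theta'(u)\ra\Big]ds.$$
Finally, let $\Theta$ run through a sequence in $\mathcal C$ with $\Theta''\uparrow1$. Dominated convergence gives \eqref{low}.
\end{proof}

\subsection{Proof of the main well-posedness result}

\textbf{\textit{Existence.}} We use the regularisation of \cite{BR,MR}. For $\lambda\in(0,1]$ and $p\in\R^d$, let $\psi_\lambda(p)=p/\max\{|p|,\lambda\}$ and $\tilde\psi_\lambda(p)=\psi_\lambda(p)+\lambda p$. Consider, in the triple $H^1_0\subset L^2\subset H^{-1}$,
\begin{equation}\label{app}
dX_\lambda=\Big[\dv\tilde\psi_\lambda(\nabla X_\lambda)+\frac12AX_\lambda\Big]dt+\sum_iB_iX_\lambda\,d\beta_i,\qquad X_\lambda(0)=x.
\end{equation}
The map $\tilde\psi_\lambda$ is Lipschitz and strongly monotone, and $\la Av,v\ra+\sum_i|B_iv|_2^2=0$. So the coefficients are hemicontinuous, monotone, coercive and of linear growth. By \cite[Theorem 4.2.4]{LR}, there is a unique adapted solution in $L^2(\Omega\times(0,T);H^1_0)$ with continuous paths in $L^2$. From \eqref{ito} and $\psi_\lambda(p)\cdot p\ge|p|-\lambda$ we get, a.s.\ for all $t$,
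\begin{equation}\label{appe}
\frac12|X_\lambda(t)|_2^2+\int_0^t\big[\phi(X_\lambda)+\lambda|\nabla X_\lambda|_2^2\big]ds\le\frac12|x|_2^2+\lambda T|\OO|.
\end{equation}

Let $\mathbb L$ be the space of progressively measurable elements of $L^2(\Omega\times(0,T)\times\OO)$. Along a sequence $\lambda_n\downarrow0$, the pairs $(X_\lambda,\tilde\psi_\lambda(\nabla X_\lambda))$ converge weakly in $\mathbb L\times\mathbb L^d$ to some $(\bar X,z)$. We have $|z|\le1$, because $|\psi_\lambda|\le1$ and $\lambda\nabla X_\lambda\to0$ in $\mathbb L^d$. By Mazur's lemma, there are convex combinations $(Y_n,f_n)$ of the pairs with index at least $n$ which converge strongly. Each $Y_n$ solves $L(f_n,0)$, and by convexity
\begin{equation}\label{ye}
\frac12|Y_n(t)|_2^2+\int_0^t\phi(Y_n)ds\le\frac12|x|_2^2+\lambda_nT|\OO|.
\end{equation}
For each $\varphi$, the right side of \eqref{lin} for $Y_n$ converges uniformly in $t$ in probability. Along a subsequence, this holds a.s.\ for all $\varphi$ in a countable subset of $C_c^\infty(\OO)$ which is dense in $L^2$. In view of \eqref{ye}, a.s.\ $Y_n(t)$ converges weakly in $L^2$, uniformly in $t$. The limit $X$ is adapted, weakly continuous and equal to $\bar X$ a.e. Hence it solves $L(z,0)$. Weak lower semicontinuity and Fatou's lemma turn \eqref{ye} into \eqref{ei}. So $X$ is a weak solution.

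\medskip
\noindent\textbf{\textit{Energy identity and uniqueness.}} Let $X$ be any weak solution, with flux $z$. Comparing \eqref{low} with \eqref{ei} gives \eqref{ee} and $z\cdot\nabla X=|\nabla X|$ a.e. The latter means $z\in\sgn(\nabla X)$. By \eqref{ee}, $|X(t)|_2$ is continuous, so the weakly continuous paths are continuous.

Let $X^*$ be a weak solution starting from $x^*$, with flux $z^*$. Then $u=\frac12(X+X^*)$ solves $L(\frac12(z+z^*),0)$. Proposition \ref{key} and the convexity of $\phi$ give
$$|X(t)+X^*(t)|_2^2\ge|x+x^*|_2^2-4\int_0^t\big[\phi(X)+\phi(X^*)\big]ds.$$
On the other hand, by \eqref{ei},
$$2|X(t)|_2^2+2|X^*(t)|_2^2\le2|x|_2^2+2|x^*|_2^2-4\int_0^t\big[\phi(X)+\phi(X^*)\big]ds.$$
Subtracting and using the parallelogram law, we obtain \eqref{contr}. This completes the proof of (i).

\medskip
\noindent\textbf{\textit{Proof of (ii).}} By uniqueness, the whole family $X_\lambda$ converges weakly to $X$ in $\mathbb L$. The functional $J(v)=\E\int_0^T(T-s)\phi(v(s))ds$ is convex and lower semicontinuous on $\mathbb L$. Integrating \eqref{appe} and \eqref{ee} over $\Omega\times(0,T)$ gives
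$$\tfrac12\|X_\lambda\|_{\mathbb L}^2+J(X_\lambda)\le\tfrac12\|X\|_{\mathbb L}^2+J(X)+\lambda T^2|\OO|.$$
Hence $\limsup\|X_\lambda\|_{\mathbb L}\le\|X\|_{\mathbb L}$, and the convergence is strong.

For a test pair, \eqref{ito} gives $\frac12|Z(t)|_2^2=\frac12|Z(0)|_2^2-\int_0^t\la G,Z\ra ds$. Put
$$\Lambda_t(Z)=\la X(t),Z(t)\ra-\la x,Z(0)\ra+\int_0^t\la G,X\ra ds.$$
Expanding the squares shows that, for any process $X$, inequality \eqref{svi} is equivalent to
\begin{equation}\label{svi2}
\frac12|X(t)|_2^2+\int_0^t\phi(X)ds-\frac12|x|_2^2\le\Lambda_t(Z)+\int_0^t\phi(Z)ds.
\end{equation}
For the weak solution, the left side is zero, and $X+Z$ solves $L(z,G)$. Apply Proposition \ref{key} to $X+Z$, use $\phi(X+Z)\le\phi(X)+\phi(Z)$, and subtract the energy identities of $X$ and $Z$. The result is that the right side of \eqref{svi2} is non-negative. This proves (ii).

\medskip
\noindent\textbf{\textit{Uniqueness of variational solutions.}} Assume now that $N<\infty$ and $b_i\in W^{2,\infty}$. We show that every variational solution is a weak solution. The next two lemmas supply the test pairs.

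\begin{lemma}\label{flow}
For $w\in H_0^1(\OO)$ there is a test pair $(Z^w,0)$ with $Z^w(0)=w$, adapted to the completed filtration of $\beta$. It satisfies
$$\E|\nabla Z^w(t)|_2^2\le e^{Ct}|\nabla w|_2^2,\qquad\E|Z^w(t)-w|_2^2\le Ct|\nabla w|_2^2,\qquad\lim_{t\to0}\E|\nabla(Z^w(t)-w)|_2^2=0.$$
\end{lemma}

\begin{proof}
Extend $b_i$ to a bounded Lipschitz field on $\R^d$, with flow $\zeta_s$. For smooth $\varphi$ we have $\partial_s(\varphi\circ\zeta_s)=b_i\cdot\nabla(\varphi\circ\zeta_s)$ a.e. So by (H2) the flow preserves the measure $1_\OO d\xi$. It therefore preserves its support $\overline\OO$, and the interior $\OO$ of that support. Thus $U^i_sv=v\circ\zeta_s$ is a unitary group on $L^2(\OO)$ which acts boundedly on $H_0^1(\OO)$. A change of variables gives $|\nabla U_s^iv|_2=|M_s\nabla v|_2$, where
$$\partial_sM_s=Db_i(\zeta_{-s})^{\mathcal T}M_s,\qquad M_0=I.$$
Since $Db_i$ is Lipschitz, $s\mapsto M_s(\xi)$ is $C^{1,1}$ on $[-1,1]$, uniformly in $\xi\in\OO$. Hence
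$$Q^i_s(v):=|\nabla U^i_sv|_2^2+|\nabla U^i_{-s}v|_2^2-2|\nabla v|_2^2\le Cs^2|\nabla v|_2^2,\qquad|s|\le1.$$

Set $B_{i,n}=\frac n2(U^i_{1/n}-U^i_{-1/n})$ and $A_n=n^2\sum_i(U^i_{1/n}+U^i_{-1/n}-2I)$. Apply $|p_+-p_-|^2\le2|p_+|^2+2|p_-|^2$ to $p_\pm=\nabla(U^i_{\pm1/n}v-v)$. This gives
$$\la\nabla A_nv,\nabla v\ra+\sum_i|\nabla B_{i,n}v|_2^2\le\frac{n^2}2\sum_iQ^i_{1/n}(v)\le C|\nabla v|_2^2.$$
The equation $dZ_n=\frac12A_nZ_ndt+\sum_iB_{i,n}Z_nd\beta_i$, $Z_n(0)=w$, has bounded linear coefficients in $H^1_0$. By It\^o's formula, its solution satisfies $\E|\nabla Z_n(t)|_2^2\le e^{Ct}|\nabla w|_2^2$.

On $L^2$, the operator $A_n$ is symmetric and $B_{i,n}$ is skew-symmetric. Also $A_n\varphi\to A\varphi$ and $B_{i,n}\varphi\to B_i\varphi$ in $L^2$ for $\varphi\in C_c^\infty(\OO)$. So a weak limit point of $(Z_n)$ in $L^2(\Omega\times(0,T);H_0^1)$ solves the equation of a test pair with $G=0$. It has an $L^2$-continuous version $Z^w$ by \cite[Theorem 4.2.5]{LR}. The first estimate holds for a.e.\ $t$, and then for all $t$ by lower semicontinuity. Since $|Z^w(t)|_2=|w|_2$,
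$$\E|Z^w(t)-w|_2^2=-2\E\la Z^w(t)-w,w\ra=\E\int_0^t\la a\nabla Z^w,\nabla w\ra ds\le Ct|\nabla w|_2^2.$$
The two estimates show that $Z^w(t)\to w$ weakly in $L^2(\Omega;H_0^1)$ as $t\to0$, with convergence of the norms. The last claim follows.
\end{proof}

Fix $\varphi\in C_c^\infty(\OO)$; constants may now depend on it. Write $Z^0=Z^\varphi$ and $Z^i=Z^{B_i\varphi}$ for $1\le i\le N$, and set
\begin{equation}\label{R}
R(h)=\varphi-Z^0(h)+\sum_{i=1}^N\beta_i(h)Z^i(h).
\end{equation}

\begin{lemma}\label{rem}
We have $\E|R(h)|_2^2\le Ch^2$. Moreover, $h^{-1}\E R(h)\to\frac12A\varphi$ weakly in $L^2(\OO)$ as $h\to0$.
\end{lemma}

\begin{proof}
Put $W_i=Z^i-B_i\varphi$, so that $\E|W_i(t)|_2^2\le Ct$. We have $R(0)=0$ and, by the product rule,
\begin{equation}\label{dR}
dR=\Big[\frac12AR+\frac12A\varphi+\sum_iB_iW_i\Big]dt+\sum_i(B_iR+W_i)\,d\beta_i.
\end{equation}
By (B3) and (B1),
$$d|R|_2^2=\Big[\la R,A\varphi\ra+\sum_i|W_i|_2^2\Big]dt+2\sum_i\la R,W_i\ra d\beta_i.$$
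The stochastic integral is a martingale, since $|W_i|_2\le C$ and $|R|_2\le C(1+|\beta|)$. So $y(h)=\sup_{t\le h}\E|R(t)|_2^2$ satisfies $y(h)\le Ch\,y(h)^{1/2}+Ch^2$, which gives the first claim. For $v\in C_c^\infty(\OO)$, \eqref{dR} yields
$$\E\la R(h),v\ra=\frac h2\la A\varphi,v\ra+\E\int_0^h\Big[\frac12\la R,Av\ra-\sum_i\la W_i,B_iv\ra\Big]dt=\frac h2\la A\varphi,v\ra+o(h).$$
Since $h^{-1}\E R(h)$ is bounded in $L^2$, the second claim follows.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.} Let $X$ be a variational solution. The choice $Z=0$ in \eqref{svi2} gives \eqref{ei}; in particular $|X(t)|_2\le|x|_2$. Replacing a test pair by $\pm n(Z,G)$ and letting $n\to\infty$ gives
\begin{equation}\label{Lam}
|\Lambda_t(Z)|\le\int_0^t|\nabla Z|_1ds.
\end{equation}

Fix $0\le s<t\le T$. Put $h=(t-s)/n$, $t_k=s+kh$ and $\Delta_k\beta_i=\beta_i(t_{k+1})-\beta_i(t_k)$. The processes $Z^i$ and $R$ are non-anticipating functionals of $\beta$. Let $Z^i_k$ and $R_k$ be the same functionals of $\beta(t_k+\cdot)-\beta(t_k)$. They are independent of $\mathcal F_{t_k}$. For $0\le i\le N$, define
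$$\ell^i_k=\la X(t_{k+1}),Z^i_k(h)\ra-\la X(t_k),Z^i_k(0)\ra.$$
Let $Z=0$ on $[0,t_k]$ and $Z(t_k+r)=\min\{r/\ep,1\}Z^i_k(r)$ for $r\ge0$. This belongs to a test pair with $G(t_k+r)=-\ep^{-1}1_{(0,\ep)}(r)Z_k^i(r)$. Using it in \eqref{Lam} and letting $\ep\to0$, we find
\begin{equation}\label{ell}
|\ell^i_k|\le\int_0^h|\nabla Z^i_k(r)|_1dr.
\end{equation}
By \eqref{R}, with sums over $0\le k<n$ and $1\le i\le N$,
\begin{align*}
\la X(t)-X(s),\varphi\ra={}&\sum_k\ell^0_k-\sum_{k,i}\ell^i_k\,\Delta_k\beta_i\\
&-\sum_{k,i}\la X(t_k),B_i\varphi\ra\Delta_k\beta_i+\sum_k\la X(t_{k+1}),R_k(h)\ra.
\end{align*}

We let $n\to\infty$, taking limits in $L^1(\Omega)$. By \eqref{ell} and Lemma \ref{flow}, the first sum is bounded in modulus by $(t-s)|\nabla\varphi|_1$ plus a term tending to zero. The second sum has $L^1(\Omega)$ norm at most $Cnh^{3/2}\to0$. The third converges to $\sum_i\int_s^t\la X,B_i\varphi\ra d\beta_i$, since $X$ is bounded, continuous and adapted. We split the fourth as
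$$\sum_k\la X(t_{k+1})-X(t_k),R_k(h)\ra+\sum_k\la X(t_k),R_k(h)-\E R(h)\ra+\Big\la\sum_khX(t_k),\frac{\E R(h)}h\Big\ra$$
and use Lemma \ref{rem}. The first part has $L^1(\Omega)$ norm at most $Cnh\max_k(\E|X(t_{k+1})-X(t_k)|_2^2)^{1/2}\to0$. The second is a sum of martingale differences, with variance at most $Cnh^2\to0$. In the third, the Riemann sums converge strongly in $L^2(\OO)$, so the limit is $\frac12\int_s^t\la X,A\varphi\ra dr$.

It follows that the continuous adapted process
$$M^\varphi(t)=\la X(t)-x,\varphi\ra-\frac12\int_0^t\la X,A\varphi\ra dr+\sum_i\int_0^t\la X,B_i\varphi\ra d\beta_i$$
is a.s.\ Lipschitz with constant $|\nabla\varphi|_1$. Its derivative $\dot M^\varphi$ has a progressively measurable version, and depends linearly on $\varphi$ as an element of $L^\infty(\Omega\times(0,T))$. For finitely many disjoint progressively measurable sets $E_j$ and functions $\varphi_j\in C_c^\infty(\OO)$, consider
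$$\sum_j1_{E_j}\nabla\varphi_j\longmapsto-\sum_j\E\int_0^T1_{E_j}\dot M^{\varphi_j}dt.$$
The bound $|\dot M^\varphi|\le|\nabla\varphi|_1$ shows that this is a well-defined linear functional of norm at most one on a subspace of the progressively measurable fields in $L^1(\Omega\times(0,T)\times\OO;\R^d)$. By the Hahn--Banach theorem, it is represented by a progressively measurable $z$ with $|z|\le1$. Then $\dot M^\varphi=-\la z,\nabla\varphi\ra$ a.e.\ for every $\varphi$, so $X$ solves $L(z,0)$. Thus $X$ is a weak solution, and (iii) follows from (i).\qed

\subsection{Positivity and comparison of solutions}

The next result extends the positivity theorem of \cite{MR}.

\begin{theorem}\label{comp}
Let $X,X^*$ be as in Theorem \ref{main} (i), and let $1\le p\le\infty$. Then, a.s.\ for all $t$,
$$|(X(t)-X^*(t))^+|_p\le|(x-x^*)^+|_p.$$
In particular, the solution map is an order-preserving contraction in $L^p(\OO)$, and $x\ge0$ implies $X\ge0$.
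\end{theorem}

\begin{proof}
Let $\Theta$ be convex and as in (B3). Formula \eqref{ito} for $X_\lambda-X_\lambda^*$ and the monotonicity of $\tilde\psi_\lambda$ give
\begin{equation}\label{cvx}
\int_\OO\Theta(X_\lambda(t)-X^*_\lambda(t))\,d\xi\le\int_\OO\Theta(x-x^*)\,d\xi.
\end{equation}
By Theorem \ref{main} (ii), the same holds for $X-X^*$ for a.e.\ $(\omega,t)$. By continuity, it holds a.s.\ for all $t$. For $1<p<\infty$, the function $(r^+)^p$ is an increasing limit of such $\Theta$. The cases $p=1$ and $p=\infty$ follow by taking limits in $p$.
\end{proof}

\subsection{Finite time extinction}

By uniqueness, $X$ is defined for all $t\ge0$. Let $\tau=\inf\{t\ge0:X(t)=0\}$. In \cite{MR} it is shown that $\tau<\infty$ a.s.\ for $d\le2$, and for $d=3$ when $0\le x\in L^3(\OO)$. The Sobolev inequality argument used there and in \cite{BR} gives the following in our setting. Let $C_d=d\,v_d^{1/d}$, where $v_d$ is the volume of the unit ball.

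\begin{theorem}
If $x\in L^d(\OO)$, then a.s.
$$|X(t)|_d\le(|x|_d-C_dt)^+\ \text{ for all }t\ge0,\qquad\text{hence}\qquad\tau\le|x|_d/C_d.$$
If $\OO$ is a ball and $x=1$, equality holds for every admissible noise.
\end{theorem}

\begin{proof}
By Theorem \ref{comp} we may assume that $x$ is bounded. Then $|X_\lambda|\le|x|_\infty$, by \eqref{cvx} with $x^*=0$. So \eqref{ito} applies with $\Theta(r)=|r|^d/d$, modified for $|r|>|x|_\infty$. We use $\tilde\psi_\lambda(p)\cdot p\ge|p|-\lambda$, and the Sobolev inequality $|\nabla w|_1\ge C_d|w|_{d/(d-1)}$ for $w=|X_\lambda|^{d-1}$. For $s\le t$, this gives
$$\frac1d|X_\lambda(t)|_d^d+C_d\int_s^t|X_\lambda|_d^{d-1}dr\le\frac1d|X_\lambda(s)|_d^d+C\lambda(t-s).$$
Let $\lambda\to0$. The continuous function $y(t)=|X(t)|_d$ satisfies a.s.\ the same inequality without the last term, first for a.e.\ $s\le t$ and then for all $s\le t$. Thus $y$ is nonincreasing, and $y'\le-C_d$ a.e.\ on $\{y>0\}$. The estimate follows.

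If $\OO=\{|\xi|<r_0\}$ and $x=1$, take $X(t)=(1-td/r_0)^+$ and $z=-r_0^{-1}\xi\,1_{\{t<r_0/d\}}$. Since $\la1,A\varphi\ra=\la1,B_i\varphi\ra=0$, this pair satisfies Definition \ref{weak}. It gives equality.
\end{proof}

\subsection{Neumann and periodic boundary conditions}

We end with the boundary conditions considered in \cite{CT,T}. For the Neumann problem, define weak solutions by requiring \eqref{lin} for all $\varphi\in C^\infty(\overline\OO)$, with $A\varphi$ as in (B2), and by replacing $\phi(u)$ with $|Du|(\OO)$. On the torus $\OO=\mathbb T^d$, do the same with periodic test functions, also in (H2).

\begin{theorem}
With these changes, Theorem \ref{main} (i) holds for the Neumann problem on a bounded Lipschitz domain and for the periodic problem.
\end{theorem}

\begin{proof}
The existence proof is unchanged, with $H^1(\OO)$ in place of $H^1_0(\OO)$ and with $A$ defined by the form in (B1). Indeed, by (H2) and \eqref{ibp}, no boundary terms appear when \eqref{app} is written in the form \eqref{lin}. It remains to prove \eqref{low}, for $G=0$, with $|Du|(\OO)$ in place of $\phi(u)$. On the torus it suffices to take $\eta=1$ in \eqref{loc}.

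In the Neumann case, $\phi(u)\le C(|Du|(\OO)+|u|_1)$ by the trace theorem, so \eqref{loc} holds. We only have to show that, along a subsequence, a.s.\ for all $t$,
\begin{equation}\label{neu}
\int_0^t\la wf,\nabla\eta_\delta\ra ds\longrightarrow0
\end{equation}
for $w=\Theta'(u)$. Test \eqref{lin} with $(1-\eta_\delta)\varphi$, where $\varphi\in C^\infty(\overline\OO)$. By Lemma \ref{cut}, every term other than $\int_0^t\la\varphi f,\nabla\eta_\delta\ra ds$ tends to zero uniformly in $t$ in probability. Hence so does this term. Along a subsequence, \eqref{neu} therefore holds a.s.\ for all step functions $w$ of time with values in a fixed countable subset of $C^\infty(\overline\OO)$ which is dense in $C(\overline\OO)$. The traces of these functions are dense in $L^1((0,T)\times\partial\OO)$. By Lemma \ref{cut} (b) and (V2),
$$\limsup_{\delta\to0}\int_0^T\!\!\int_\OO|\Theta'(u)-w|\,|\nabla\eta_\delta|\,d\xi\,ds\le C\int_0^T\!\!\int_{\partial\OO}|\gamma_0(\Theta'(u)-w)|\,d\mathcal H^{d-1}ds.$$
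So \eqref{neu} holds for $w=\Theta'(u)$.
\end{proof}

\end{document}
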